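# The exact reach of the treewidth characterisation of symmetric algebraic circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dawar, Pago and Seppelt proved that a family of matrix-symmetric polynomials has symmetric circuits of polynomial orbit size if and only if it consists of linear combinations of homomorphism polynomials of bounded treewidth. We prove a lossless form of this theorem for every product of symmetric groups, which also captures total circuit size. We show that the characterisation, valid for orbit sizes up to $\exp(n^{1-\varepsilon})$, has no analogue from $\exp(n^{1-o(1)})$ to $n^{o(n)}$. This rests on an $n^{\Omega(n)}$ lower bound. We also answer their question whether bounded counting width is an equivalent condition: an explicit polynomial of counting width 2 needs orbit size $2^{\Omega(n)}$. Finally, we refute their conjecture on subgraph polynomials, and prove it for patterns that leave $\omega(1)$ rows and columns unused.

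## 1. Background and previous results

Let $X=(x_{ij})$ be an $n\times n$ matrix of variables. *Matrix symmetry* is the action of $S_n\times S_n$ on rows and columns, and is our default. *Square symmetry* is the simultaneous action of $S_n$ on both.

Circuits have unbounded fan-in and may have parallel wires. Size counts gates and wires. A circuit is *symmetric* if every group element extends to an automorphism of it. Its *orbit size* is the size of the largest orbit of gates under these automorphisms.

For a bipartite multigraph $F$, put
$$\hom_F=\sum_h\prod_{ab\in E(F)}x_{h(a)h(b)},$$
where $h$ maps left vertices to rows and right vertices to columns. Restricting to injective $h$ and dividing by $|\mathrm{Aut}\,F|$ gives $\mathrm{sub}_F$. For an invariant polynomial $p$, define:

- $\mathrm{orb}(p)$, the least orbit size of a symmetric circuit for $p$;
- $w(p)$, the least $k$ such that $p$ is a linear combination of polynomials $\hom_F$ with $\mathrm{tw}(F)<k$;
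- the *counting width* $\mathrm{cw}(p)$, the least $k\ge1$ such that $p$ agrees on any two $\mathcal C^k$-equivalent rational matrices.

Here $\mathcal C^k$ is $k$-variable counting logic, with rows and columns marked and one binary relation for each weight.

Dawar and Wilsenach [DW] proved $\mathrm{orb}(\mathrm{perm}_n)=2^{\Omega(n)}$. I know of no larger previous lower bound in this model.

The main theorem of Dawar, Pago and Seppelt [DPS, Theorem 1.1] says that $\mathrm{orb}(p_n)=n^{O(1)}$ if and only if $w(p_n)=O(1)$. Their proof turns gate supports of size $k$ into treewidth below $2k$. They also prove $\mathrm{cw}\le w$, and leave three problems open.

1. Is there such a characterisation for square symmetry?
2. Does bounded counting width imply polynomial orbit size? They prove this for single homomorphism polynomials, for patterns of sublinear size, and up to equality on $0/1$ inputs.
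3. For simple $F_n$, they conjecture that $\mathrm{sub}_{F_n}$ has bounded counting width, polynomial orbit size and polynomial symmetric circuit size, each exactly when $F_n$ or its bipartite complement in $K_{n,n}$ has bounded vertex cover number. They prove this for $|V(F_n)|=o(n)$.

Later, Dwivedi, Pago and Seppelt [DwPS] characterised symmetric formulas and skew circuits. Dawar, Dwivedi, Pago and Seppelt [DDPS] gave, for $n\times n$ matrix symmetry, a characterisation that holds at each fixed $n$, tracks depth, and applies to superpolynomial orbit sizes. Grochow and Urisman [GU] showed that symmetric circuits of size $n^{\Theta(k)}$ distinguish the same graphs as $\Theta(k)$-dimensional Weisfeiler–Leman.

## 2. Results

Theorem A holds over every field of characteristic zero. Elsewhere we work over $\mathbb C$, so the lower bounds also hold over $\mathbb Q$.

### The general setting

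Let $V=V_1\sqcup\dots\sqcup V_r$ be a finite set with $r$ *sorts*, and let $\Gamma=\prod_i\mathrm{Sym}(V_i)$. All maps between sorted sets preserve sorts. The variables are $x_{R,\mathbf v}$, where $R$ is a relation symbol and $\mathbf v$ is a tuple over $V$ of the sorts prescribed by $R$. This covers matrix symmetry, square symmetry, rectangular matrices and tensors.

The *term* of an input gate is its label. The term of an internal gate is its operation together with the multiset of its children's terms. An automorphism extending $\gamma$ sends a gate with term $\tau$ to one with term $\gamma\tau$. Merging gates with equal terms therefore increases neither size nor orbit size, and we always do so. Then $\Gamma$ acts on the gates, and the polynomial $p_g$ at gate $g$ satisfies $p_{\gamma g}=\gamma p_g$.

A *support* of $g$ is a set $S\subseteq V$ whose pointwise stabiliser $\Gamma_{(S)}$ fixes $g$. If $g$ is a variable, we require $S$ to contain its indices.

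Fix a finite, nonempty, downward closed set $K\subseteq\mathbb N^r$. A sorted set $L$ is *admissible* if $(|L_1|,\dots,|L_r|)\in K$.

A *pattern* $F$ is a finite sorted set $U$ with a finite multiset of atoms $R(\mathbf u)$, and
$$\hom_F=\sum_{h:U\to V}\prod_{R(\mathbf u)}x_{R,h(\mathbf u)}.$$
A *$K$-decomposition* of $F$ is a tree decomposition with admissible bags in which every atom lies in a bag. The definitions of $w$ and $\mathrm{orb}$ carry over.

A *$K$-program* is a sequence of *lines*. Each line assigns a polynomial $\phi(\alpha)$ to every $\alpha:L\to V$, for some admissible set $L$ of *labels*. A line is one of the following:

1. a constant, or an atom $\alpha\mapsto x_{R,\alpha(\mathbf u)}$;
2. the pointwise sum or product of two earlier lines with the same labels;
3. a substitution $\alpha\mapsto\phi(\alpha\circ\rho)$, for an earlier line $\phi$ with labels $L'$ and a map $\rho:L'\to L$;
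4. the sum of an earlier line over all values of one label.

The last line has no labels and is the output.

### Statements

**Theorem A (lossless characterisation).** *For every $V$, $K$ and $p$, the following are equivalent.*

*(a) $p$ has a $\Gamma$-symmetric circuit in which every gate has an admissible support.*

*(b) $p$ has a $K$-program.*

*(c) $p$ is a linear combination of polynomials $\hom_F$ whose patterns have $K$-decompositions.*

*Suppose admissible sets have at most $k$ elements, where $k\ge2$. Then a circuit of size $s$ gives a program of length $k^{O(k)}s^2$, and a program of length $\ell$ gives a circuit of size $O(\ell|V|^k)$.*

**Corollary A′.** *If all sorts have size $n\ge10$, every invariant polynomial $p$ satisfies*
$$\tfrac12\binom{n}{\min\{w(p),\lfloor n/2\rfloor\}}\le\mathrm{orb}(p)\le n^{w(p)}.\tag{1}$$
*For a fixed number of sorts, a family has symmetric circuits of polynomial total size if and only if it has programs of polynomial length with $O(1)$ labels per line.*

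In particular, $w(p_n)=k$ gives $\mathrm{orb}(p_n)=\Theta(n^k)$ for fixed $k$. The case $r=1$ solves Problem 1.

**Theorem B (the range of the characterisation).** *Let $N=N(n)\ge n$.*

*(i) If $\log N\le n^{1-\varepsilon}$ for a fixed $\varepsilon>0$, then $\mathrm{orb}(p_n)\le N^{O(1)}$ if and only if $w(p_n)=O(\log N/\log n)$.*

*(ii) There is $\delta>0$ such that, for all large $t$, some 9-regular bipartite multigraph $F$ with $t$ vertices per side has $\mathrm{orb}(\hom_F)\ge t^{\delta t}$ for every $n\ge t$.*

*(iii) Suppose $\log N\ge n^{1-o(1)}$ and $\log N=o(n\log n)$. Then there are explicit $p_n$ with $\mathrm{orb}(p_n)\le N^{O(1)}$ such that every expansion of $p_n$ in homomorphism polynomials uses some $\hom_F$ with $\mathrm{orb}(\hom_F)=N^{\omega(1)}$.*

So in the range of (iii), no class of patterns characterises orbit size $N^{O(1)}$. Every invariant polynomial has $\mathrm{orb}\le n!^2$. Hence the range $N=n^{\Omega(n)}$ is trivial, and (ii) with $t=n$ is optimal up to the value of $\delta$.

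**Theorem C (counting width does not suffice).** *Let $r_i=\sum_jx_{ij}$ and*
$$P_n=\prod_{i<j}(r_i-r_j)^2\cdot\mathrm{perm}(X)^3.$$
*Then $\mathrm{cw}(P_n)\le2$, but $w(P_n)=\Omega(n)$ and $\mathrm{orb}(P_n)=2^{\Theta(n)}$. The lower bounds hold even for square symmetry.*

This answers Problem 2 negatively.

**Theorem D (subgraph polynomials).** *The conjecture in Problem 3 is false. However, there is $c>0$ such that every bipartite multigraph $F$ with no isolated vertices and at most $n-s$ vertices per side satisfies*
$$c\min\{\mathrm{vc}(F),s\}\le\mathrm{cw}(\mathrm{sub}_F)\le w(\mathrm{sub}_F)\le\mathrm{vc}(F)+1.$$

Together with the circuits of [DPS] for bounded vertex cover number, this proves the conjecture whenever $s\to\infty$. For $s=\Omega(n)$, it determines both widths up to a constant factor.

**What is new.** For $n\times n$ matrix symmetry, the equivalence (a)⇔(c), inequality (1) and Theorem B(i) overlap with [DDPS], and I claim no priority for them in that case. The new results are:

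- Theorem A in its stated generality, including total size;
- Theorem B(ii) and (iii);
- Theorem C;
- the counterexample and the lower bound in Theorem D.

## 3. Tools

**Möbius inversion.** For a map $\beta$ on a sorted set $U$,
$$[\beta\text{ is injective}]=\sum_\pi\mu(\pi)\,[\beta\text{ is constant on each block of }\pi].\tag{2}$$
The sum is over partitions of $U$ into single-sorted blocks. The integer $\mu(\pi)$ is nonzero and has sign $(-1)^{|U|-|\pi|}$.

**Newton's identities.** The elementary symmetric polynomials in $q_1,\dots,q_f$, including their product, can be computed from the power sums $\sum_iq_i^j$ with $j\le f$. This takes $O(f^2)$ ring operations with rational constants.

**Uniqueness in low degree.** Identify monomials with bipartite multigraphs. Suppose $j$ is at most the number of rows and at most the number of columns. Then the $\hom_F$ for non-isomorphic $F$ with $j$ edges and no isolated vertices are linearly independent. Indeed, in a nontrivial combination, the monomial of an $F$ with the most vertices occurs only in $\hom_F$. Also, $\hom_F$ is homogeneous of degree $|E(F)|$, and isolated vertices only rescale it.

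**Sparse digraphs.** Put $\eta=2^{-130}$. A tuple $(\pi_1,\dots,\pi_9)\in S_t^9$ defines $9t$ arcs $(u,\pi_i(u))$ on $[t]$, counted with multiplicity. Call the tuple *sparse* if any $j$ of these arcs, for $1\le j\le\eta t$, touch more than $0.9j$ vertices.

**Lemma 1.** *At least half of all tuples are sparse.*

*Proof.* If the condition fails for $j$, some set $W$ of $\lfloor0.9j\rfloor$ vertices contains both ends of $j$ arcs. There are at most $(4t/j)^{0.9j}$ choices of $W$, and at most $2^{9j}$ choices of $j$ pairs $(u,i)\in W\times[9]$. For a random tuple, all chosen pairs satisfy $\pi_i(u)\in W$ with probability at most $(j/t)^j$. The product of these bounds is at most $(2^{11}(j/t)^{0.1})^j\le4^{-j}$. Now sum over $j$. ∎

## 4. Proof of Theorem A and Corollary A′

By induction, every line is equivariant: $\phi(\gamma\circ\alpha)=\gamma\phi(\alpha)$.

For admissible $S\subseteq V$, call a polynomial *$S$-definable* if it is the value, at the inclusion $S\to V$, of a line with label set $S$. The $S$-definable polynomials form an algebra. The next lemma avoids the factor 2 lost in [DPS], because it does not require $S\cup T$ to be admissible.

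**Lemma 2.** *Let $S,T\subseteq V$ be admissible and let $q$ be $T$-definable. Then the average of $\gamma q$ over $\gamma\in\Gamma_{(S)}$ is $S$-definable, using $k^{O(k)}$ further lines.*

*Proof.* Let $\phi$ define $q$, so that $\gamma q=\phi(\gamma|_T)$. Every injection $\beta:S\cup T\to V$ fixing $S$ pointwise extends to equally many $\gamma$. So the average is a rational multiple of $\sum_\beta\phi(\beta|_T)$.

Apply (2). A partition with two elements of $S$ in one block contributes nothing. For any other partition $\pi$, we must sum $\phi(\beta|_T)$ over all maps $\beta$ that fix $S$ and are constant on blocks. This takes three steps.

1. Substitute along the map from $T$ onto the set of blocks meeting $T$.
2. Sum over the blocks disjoint from $S$.
3. Substitute along the map sending each remaining block to its element of $S$.

Every label set used is either $S$ or, in each sort, no larger than $T$. There are at most $(2k)^{2k}$ partitions. ∎

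**(a)⇒(b).** Choose an admissible support $S_g$ for each gate. We show by induction that $p_g$ is $S_g$-definable. This is clear for inputs.

Let $g$ have children $h_1,\dots,h_f$, listed with multiplicity. The group $G=\Gamma_{(S_g)}$ permutes this multiset, so
$$\sum_ip_{h_i}^j=\sum_i\frac1{|G|}\sum_{\gamma\in G}\gamma\big(p_{h_i}^j\big).$$
By Lemma 2, these power sums are $S_g$-definable. A sum gate computes the first power sum. A product gate is handled by Newton's identities. The gate costs $k^{O(k)}f^2$ lines, for a total of $k^{O(k)}s^2$.

**(b)⇒(a).** Create a gate for each line and each assignment $\alpha$, reusing existing gates for substitutions. The group acts by $\alpha\mapsto\gamma\circ\alpha$, and the image of $\alpha$ is an admissible support. Each line costs $O(|V|^k)$ gates and wires. Finally, merge equal terms and discard gates that do not feed the output.

**(c)⇒(b).** Root the decomposition and assign each atom to one bag containing it. Working upwards, build for each bag $L$ a line with labels $L$. It is the product of the atoms assigned to that bag and one factor for each child bag $L'$. That factor is the child's line, summed over $L'\setminus L$ and extended to $L$ by substitution. Summing out the root bag gives $\hom_F$. Then take the linear combination.

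**(b)⇒(c).** Consider a pattern with a $K$-decomposition and a set $L$ of vertices lying in one bag. It defines a function of $\alpha:L\to V$, by restricting the sum in $\hom_F$ to maps extending $\alpha$. We show by induction that every line is a linear combination of such functions.

Constants, atoms and sums are immediate. Summing over a label removes it from $L$. For a product, glue the two patterns along $L$ and join the two bags containing $L$.

For a substitution $\rho:L'\to L$, identify the labels with equal images and rename them by $\rho$. These labels share a bag, so we still have a tree decomposition, and no bag grows in any sort. Then add $L\setminus\rho(L')$ as isolated vertices and attach a new bag $L$. This proves Theorem A. ∎

To pass from orbits to supports, we use the following consequence of [DM, Theorem 5.2B]:

> If $n\ge10$ and $G\le S_n$ has index less than $\frac12\binom n{\lfloor n/2\rfloor}$, then $G\supseteq\mathrm{Alt}([n]\setminus S)$ for some $S$ with $|S|<\lfloor n/2\rfloor$.

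The next lemma is a many-sorted form of the support theorem of Dawar and Wilsenach [DW].

**Lemma 3.** *Let $n_i=|V_i|\ge10$ for all $i$. In a circuit of orbit size $N<\min_i\frac12\binom{n_i}{\lfloor n_i/2\rfloor}$, every gate has a support $S$ with $|S_i|<\lfloor n_i/2\rfloor$ and $\prod_i\binom{n_i}{|S_i|}\le N$.*

*Proof.* Let $G$ be the stabiliser of a gate $g$. The group $G_i=G\cap\mathrm{Sym}(V_i)$ has index at most $N$ in $\mathrm{Sym}(V_i)$. Take a smallest $S_i$ with $\mathrm{Alt}(V_i\setminus S_i)\le G_i$. Then $|S_i|<\lfloor n_i/2\rfloor$.

This set is unique, because alternating groups on two intersecting sets of size at least 3 generate the alternating group on their union. Since $G$ normalises $G_i$, it fixes $S_i$ setwise. This gives the product bound.

We show by induction that $S=\bigcup_iS_i$ is a support. This is clear for constants. The indices of a variable are fixed by the alternating groups, so they lie in $S$.

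Now let $g$ be internal, and let $\tau$ be a transposition in $V_i\setminus S_i$. For a child $h$ with inductively obtained support $T$, choose a transposition $\tau'$ in $V_i\setminus(S_i\cup T_i)$. Then $\tau h=\tau\tau'h$ and $\tau\tau'\in G$. So $\tau h$ is a child of $g$ with the same multiplicity as $h$. Hence $\tau g$ and $g$ have the same term, and $\tau g=g$. ∎

*Proof of Corollary A′.* The construction (c)⇒(b)⇒(a) gives orbits of size at most $n^{w(p)}$.

For the lower bound we may assume that Lemma 3 applies. By Theorem A, one of the supports it provides has $|S|\ge w(p)$. Choose $a_i\le|S_i|$ with sum $u=\min\{w(p),\lfloor n/2\rfloor\}$. Then $N\ge\prod_i\binom n{a_i}\ge\binom nu$.

Finally, polynomial size forces bounded supports by Lemma 3. The size bounds of Theorem A then give the last assertion. ∎

**Remark.** Tracking the sorts separately matters. Theorem 1.1 of [DPS] is stated for all $n\times m$ matrices, but it needs a restriction such as $n$ and $m$ being polynomially related. Take $m\ge n^n$ and $t=\lfloor\sqrt n\rfloor$. Bags with $t$ left vertices and one right vertex give $\mathrm{orb}(\hom_{K_{t,t}})\le n^tm\le m^2$. Yet $w(\hom_{K_{t,t}})=t+1$, by uniqueness in low degree.

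## 5. Proof of Theorem B

### Part (i)

One direction is the upper bound in (1). Conversely, suppose $\mathrm{orb}(p)\le N^c$, and put $u=\min\{w(p),\lfloor n/2\rfloor\}$. We may assume $u\ge1$. By (1),
$$2^u\le(n/u)^u\le2N^c.$$
Thus $u=O(n^{1-\varepsilon})$. For large $n$, this gives $u=w(p)$ and $n/u\ge n^{\varepsilon/2}$. Hence $w(p)=O(\log N/\log n)$. ∎

### Part (ii)

Orbit size does not bound the number of gates, so we cannot count circuits. We compare dimensions instead.

Setting the variables outside a $t\times t$ submatrix to zero does not increase orbit size. So assume $n=t$ and $\Gamma=S_t\times S_t$.

Read each arc $(u,v)$ of a sparse tuple as an edge from left vertex $u$ to right vertex $v$. Let $\mathcal E$ be the set of isomorphism classes of the resulting 9-regular bipartite multigraphs. In each of them, any $j$ edges with $1\le j\le D:=\lfloor\eta t\rfloor$ touch more than $0.9j$ vertices. A labelled multigraph arises from at most $(9!)^t$ tuples, so Lemma 1 gives
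$$|\mathcal E|\ge\frac{(t!)^9}{2\,(9!)^t\,(t!)^2}\ge t^{7t}\,2^{-O(t)}.\tag{3}$$

In this part, let $N=\max_{F\in\mathcal E}\mathrm{orb}(\hom_F)$. Call a polynomial *small* if its $\Gamma$-orbit has at most $N$ elements. Let $I$ be the ideal generated by the small homogeneous polynomials with degree in $(D/2,D]$.

**Step 1: $\hom_F\in I$ for every $F\in\mathcal E$.** This is a symmetric form of the classical degree-splitting argument [Hy]. Let $A=\mathbb C[X]_{\le D/2}\oplus I$.

If $G\le\Gamma$ has index at most $N$, the space $A^G$ of $G$-invariant elements is closed under multiplication. Indeed, the low-degree parts of two such elements are $G$-invariant. Their product therefore has degree at most $D$ and small homogeneous components. All other terms lie in $I$.

Take a circuit of orbit size at most $N$. Its inputs lie in $A$. Suppose the children $h_i$ of a gate $g$ compute elements of $A$. Then $p_{h_i}^j\in A^{\mathrm{Stab}(h_i)}$, so every power sum $\sum_ip_{h_i}^j$ lies in $A^{\mathrm{Stab}(g)}$. By Newton's identities, so does $p_g$.

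Thus $\hom_F\in A$. It is homogeneous of degree $9t>D/2$, so it lies in $I$.

Let $\Pi$ send an invariant polynomial to its coefficients at the monomials of the graphs in $\mathcal E$. These monomials involve every row and column, so only bijections contribute to them in $\hom_F$. Hence $\Pi(\hom_F)$ is a nonzero multiple of the unit vector at $F$, and
$$\dim\Pi(I^\Gamma)=|\mathcal E|.\tag{4}$$

**Step 2: a spanning set.** Let $W\subseteq\mathbb C^\Gamma$ be spanned by the matrix coefficients of the irreducible representations of dimension at most $N$. There are at most $4^t$ irreducible representations, so $\dim W\le4^tN^2$.

A small polynomial $q$ generates a representation of dimension at most $N$. So for each monomial $m$, the coefficient of $\gamma m$ in $q$, as a function of $\gamma$, belongs to $W$.

Let $\mathcal R$ denote averaging over $\Gamma$, and fix a representative of each orbit of monomials. The space $I^\Gamma$ is spanned by the polynomials $\mathcal R(m'q)$, where $m'$ is a representative and $q$ is a generator of $I$. It is therefore contained in the span of the polynomials
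$$\mathcal R\Big(m'\sum_{\gamma\in\Gamma}f(\gamma)\,\gamma m\Big),$$
where $f\in W$, and $m,m'$ are representatives with $D/2<\deg m\le D$.

The map $\Pi$ kills this polynomial unless some $m'\cdot\gamma m$ is a graph in $\mathcal E$. Hence
$$\dim\Pi(I^\Gamma)\le4^tN^2Z.\tag{5}$$
Here $Z$ counts the pairs of isomorphism classes of spanning subgraphs $(F_1,F_2)$ that partition the edges of some $F\in\mathcal E$, with $j=|E(F_1)|\in(D/2,D]$.

**Step 3: bounding $Z$.** Let $b_i$ be the number of edges of $F_i$ outside a spanning forest.

The graph $F_1$ has more than $0.9j$ non-isolated vertices. Its spanning forest thus has at least $0.45j$ edges, and $b_1\le0.55j$.

Let $C$ be the vertex set of a component of $F_2$ with $|C|\le D/9$. In $F$, the set $C$ spans at most $D$ edges, and hence fewer than $|C|/0.9$ edges. So at least $(9-2/0.9)|C|\ge6$ edges of $F$ leave $C$, and all of them belong to $F_1$. There are therefore at most $j/3$ such components. There are at most $18t/D=O(1)$ larger ones. It follows that
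$$b_2\le(9t-j)-2t+j/3+O(1),$$
and so
$$b_1+b_2\le7t-D/20+O(1).$$

Up to isomorphism, there are $2^{O(t)}$ two-coloured forests on $2t$ vertices. The number of ways to add $b\le9t$ further edges is at most
$$\binom{t^2+b}{b}\le t^b\,\frac{(10t)^b}{b!}\le t^be^{10t}.$$
Summing over $b_1$ and $b_2$ gives $Z\le2^{O(t)}t^{7t-D/20}$.

Combining this with (3), (4) and (5) gives $N^2\ge t^{D/20}2^{-O(t)}$. Thus $N\ge t^{\delta t}$ for a constant $\delta>0$. ∎

### Part (iii)

For $k\le n$, let $M_k$ be the subgraph polynomial of a matching with $k$ edges. Ryser's formula, applied to each $k\times k$ submatrix, gives
$$M_k=\sum_{|T|=k}\ \sum_{1\le|S|\le k}(-1)^{k-|S|}\binom{n-|S|}{k-|S|}\prod_{i\in T}\sum_{j\in S}x_{ij}.$$
This is a symmetric circuit, and it shows
$$\mathrm{orb}(M_k)\le(en/k)^{2k}.\tag{6}$$

Now expand $M_k$ by (2). Every bipartite multigraph $F$ with $k$ edges and no isolated vertices is a quotient of the matching. All partitions producing $F$ have the same sign, as observed in [CDM]. By uniqueness in low degree, every expansion of $M_k$ uses every such $F$, up to isolated vertices. If $9\mid k$, part (ii) shows that one of them has $\mathrm{orb}(\hom_F)\ge k^{\Omega(k)}$.

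Using natural logarithms, put
$$L=\min\{\log N,n\},\qquad\rho=\log(en/L),\qquad k=9\lfloor L/(9\rho)\rfloor.$$
Then $1\le\rho=o(\log n)$, $k\le n$, and $k\log(en/k)=O(L)$. So (6) gives $\mathrm{orb}(M_k)\le N^{O(1)}$.

On the other hand, $k\log k\sim L\log n/\rho$. This is $\omega(\log N)$: use $\rho=o(\log n)$ when $\log N\le n$, and $\log N=o(n\log n)$ otherwise. Take $p_n=M_k$. ∎

## 6. Proof of Theorem C

### Upper bounds

Let two matrices be $\mathcal C^2$-equivalent. The multiset of entries of a row is $\mathcal C^2$-definable, so the matrices have the same multiset of row sums. If a row sum repeats, $P_n$ vanishes on both.

Otherwise, order the rows of each matrix by their sums. Corresponding rows are then singled out by the same $\mathcal C^2$-formula. So $\mathcal C^2$ can count the columns equal to any given vector, and the matrices agree up to row and column permutations. Hence $\mathrm{cw}(P_n)\le2$.

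The first factor of $P_n$ equals $\pm\prod_{i\ne j}(r_i-r_j)$. Together with (6) for $k=n$, this gives $\mathrm{orb}(P_n)=2^{O(n)}$.

### Lower bound

We diagonalise an abelian group of symmetries and find one monomial that no program with few labels can produce. The argument is in the spirit of width and degree bounds in proof complexity [BW, BGIP]. It applies verbatim to matrix symmetry and square symmetry.

Let $t=\lfloor n/3\rfloor$ and $\omega=e^{2\pi i/3}$. Index rows and columns by $[t]\times\mathbb Z_3$ and at most two extra indices. Define a substitution $\theta$ by
$$x_{(u,a),(v,b)}\ \longmapsto\ \omega^{a+b}y_{uv}+\frac{u+\omega^az_u}{3t}.$$
The extra diagonal entries, if present, become $-1$ and $-2$. All remaining entries become $0$.

For a monomial $m$ in $y$ and $z$, let $d_u(m)$ count the occurrences of the index $u$, with multiplicity. Put
$$\partial m=\{u:d_u(m)\not\equiv0\pmod3\}.$$
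Rotating the triple $\{u\}\times\mathbb Z_3$ in both rows and columns corresponds, under $\theta$, to multiplying each monomial $m$ by $\omega^{d_u(m)}$.

Call $m$ *$k$-narrow* if its variable occurrences can be placed at the leaves of a rooted binary tree so that, at every node, the product $m'$ of the leaves below has $|\partial m'|\le k$. The monomial $1$ is also $k$-narrow.

**Lemma 4.** *If $w(p)\le k$, every monomial of $\theta(p)$ is $k$-narrow.*

*Proof.* By Theorem A, $p$ has a program with at most $k$ labels per line. A value $\phi(\alpha)$ is fixed by the rotation of any triple that the image of $\alpha$ misses. So every monomial $m$ of $\theta(\phi(\alpha))$ has $|\partial m|\le k$.

Now induct over the lines. Constants and atoms give monomials of degree at most 1. Sums and substitutions create no new monomials. A monomial of a product is a product of two earlier monomials. If neither is $1$, join their trees at a new root. ∎

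Fix a sparse tuple from Lemma 1, and put
$$m_*=\prod_{u\in[t]}\Big(z_u^6\prod_{i=1}^9y_{u,\pi_i(u)}\Big).$$

**Lemma 5.** *The monomial $m_*$ occurs in $\theta(P_n)$.*

*Proof.* Since $\sum_b\omega^b=0$, we have $\theta(r_{(u,a)})=u+\omega^az_u$. In the first factor of $P_n$, the three pairs of rows inside triple $u$ contribute a nonzero multiple of $z_u^6$. Every other pair contributes a polynomial in $z$ with nonzero constant term. It therefore suffices to find the $y$-part of $m_*$ in $\theta(\mathrm{perm})^3$ at $z=0$.

That $y$-part has degree $9t$, while $\theta(\mathrm{perm})$ has $y$-degree at most $3t$. So only the part of $\theta(\mathrm{perm})$ of $y$-degree $3t$ matters. Up to a nonzero constant, it is the permanent of the matrix $(\omega^{a+b}y_{uv})$.

The row and column factors of this matrix multiply to $1$. What remains is the permanent of the $3t\times3t$ matrix with entry $y_{uv}$ at $((u,a),(v,b))$. It has nonnegative coefficients. For any $\sigma_0,\sigma_1,\sigma_2\in S_t$, it contains $\prod_{u,a}y_{u,\sigma_a(u)}$, through the permutation $(u,a)\mapsto(\sigma_a(u),a)$. Its cube therefore contains the required monomial. ∎

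**Lemma 6.** *If $m_*$ is $k$-narrow, then $k=\Omega(t)$.*

*Proof.* Let $m$ be $k'$-narrow with $y$-degree $j\ge2$. Descend from the root of its tree, always to a child of larger $y$-degree, until the $y$-degree is at most $2j/3$. The subtree reached gives a factorisation $m=m_1m_2$ in which both factors have $y$-degree in $[j/3,2j/3]$.

The factor $m_1$ is $k'$-narrow. The factor $m_2$ is $2k'$-narrow, because deleting the subtree divides the monomial at each ancestor by $m_1$. For at least one of the two factors, the ratio of $z$-degree to $y$-degree is at most that of $m$. Keep that factor.

Start with $m_*$, whose ratio is $2/3$, and repeat until the $y$-degree is at most $\eta t$. This takes at most $C=\lceil\log_{3/2}(9/\eta)\rceil$ steps. We obtain a divisor $m$ of $m_*$ with $y$-degree $j\in[\eta t/3,\eta t]$, with $z$-degree at most $2j/3$, and with $|\partial m|\le2^Ck$.

By sparsity, more than $0.9j$ indices occur in $m$. Each of them outside $\partial m$ occurs at least three times. Therefore
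$$3(0.9j-2^Ck)\le\sum_ud_u(m)\le2j+\tfrac23j.$$
This gives $2^Ck\ge j/90\ge\eta t/270$. ∎

Lemmas 4–6 give $w(P_n)=\Omega(n)$. Then (1) gives $\mathrm{orb}(P_n)=2^{\Omega(n)}$, for both symmetry types. ∎

## 7. Proof of Theorem D

### The counterexample

Let $F=K_{\lfloor n/2\rfloor,n}$. Both $F$ and its complement in $K_{n,n}$ have vertex cover number at least $\lfloor n/2\rfloor$. But $\mathrm{sub}_F$ is the elementary symmetric polynomial of degree $\lfloor n/2\rfloor$ in the row products $\prod_jx_{ij}$. Newton's identities give it a symmetric circuit of polynomial size.

### The upper bounds

Every quotient of $F$ has vertex cover number, and hence treewidth, at most $\mathrm{vc}(F)$. So (2) gives $w(\mathrm{sub}_F)\le\mathrm{vc}(F)+1$. The inequality $\mathrm{cw}\le w$ is from [DPS].

### The lower bound

Put $t=\lfloor\min\{\mathrm{vc}(F),s\}/3\rfloor$. By decreasing $c$, we may assume that $t$ is large. Take a connected simple cubic bipartite expander $B$ with $t$ vertices per side, so that $\mathrm{tw}(B)=\Omega(t)$.

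For $u\in V(B)$, let $\Omega_u$ consist of the four $\pm1$ vectors with product $1$, indexed by the edges at $u$. For each edge $e=uv$, join $\alpha\in\Omega_u$ to $\beta\in\Omega_v$ when $\alpha_e=\beta_e$. We use the standard property of this construction ([CFI]; see [Ne, Lemmas 11 and 12]):

> With the sets $\Omega_u$ as colours, this graph is $\mathcal C^{\mathrm{tw}(B)}$-equivalent to the graph obtained by complementing the adjacencies above one edge $e_0$.

By König's theorem, $F$ has a matching with $3t$ edges. Identifying its endpoints suitably gives a quotient of $F$ that contains $B$. Here quotients respect sides and keep all edges with multiplicity. Among the quotients containing $B$, choose $Q$ with the most vertices, and fix a copy of $B$ in it.

For $u\in V(Q)\setminus V(B)$, let $\Omega_u$ be a singleton. The sets $\Omega_u$ use at most $n-s+3t\le n$ rows, and likewise for columns. Pad with zeros. For $\alpha\in\Omega_u$ and $\beta\in\Omega_v$ on opposite sides, set
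$$X_{\alpha\beta}=\begin{cases}\xi_{uv}(1+y_e\alpha_e\beta_e)&\text{if }uv=e\in E(B),\\ \xi_{uv}&\text{otherwise.}\end{cases}$$

The entries depend only on colours and adjacency. Complementing above $e_0$ replaces $y_{e_0}$ by $-y_{e_0}$. So if $\mathrm{cw}(\mathrm{sub}_F)\le\mathrm{tw}(B)$, then $\mathrm{sub}_F(X)$ is an even function of $y_{e_0}$ at all rational points, and hence as a polynomial. We contradict this by showing that the monomial
$$\prod_{uv\in E(Q)}\xi_{uv}\prod_{e\in E(B)}y_e$$
has nonzero coefficient.

Up to the factor $1/|\mathrm{Aut}\,F|$, this coefficient is a sum over the following choices:

- a map $\varphi:V(F)\to V(Q)$ taking the edge multiset of $F$ exactly onto that of $Q$;
- for each $e\in E(B)$, an edge $f_e$ of $F$ above $e$.

At least one such choice exists. Write $f_{e,u}$ for the end of $f_e$ above $u$. A choice contributes $\prod_{u\in V(Q)}\sigma_u$, where
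$$\sigma_u=\sum_{\ell:\varphi^{-1}(u)\hookrightarrow\Omega_u}\ \prod_{e\in E(B),\,e\ni u}\ell(f_{e,u})_e.$$

Suppose a fibre with at least two vertices contained a vertex that is not an end of any $f_e$. Splitting it off would give a larger quotient containing $B$, contrary to the choice of $Q$. So the fibres outside $B$ are singletons, with $\sigma_u=1$. The fibre over $u\in V(B)$ consists exactly of the vertices $f_{e,u}$, and has size 1, 2 or 3.

Over $\Omega_u$, a product of one or two distinct coordinates sums to $0$, and the product of all three sums to $4$. By (2), $\sigma_u$ equals $4$, $-4$ or $8$ for fibres of size 1, 2 or 3 respectively.

Every contribution is therefore nonzero and has the same sign $(-1)^{|V(F)|-|V(Q)|}$. So the coefficient is nonzero, and $\mathrm{cw}(\mathrm{sub}_F)>\mathrm{tw}(B)=\Omega(t)$. ∎

## 8. What remains open

The hard pattern in Theorem B(ii) comes from a dimension count and is not explicit. Theorem D does not classify the patterns that leave only $O(1)$ rows or $O(1)$ columns unused.
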